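\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\def\Obs{\medskip\noindent{\bf Remark: }}
\def\Ex{\medskip\noindent{\bf Example: }}
\def\Not{\medskip\noindent{\bf Notation: }}
\def\PP{\mathbb P}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\CE{\mathcal E}
\def\CF{\mathcal F}
\def\CG{\mathcal G}
\def\CH{\mathcal H}
\def\CI{\mathcal I}
\def\CJ{\mathcal J}
\def\CK{\mathcal K}
\def\CN{\mathcal N}
\def\CO{\mathcal O}
\def\CP{\mathcal P}
\def\CU{\mathcal U}
\def\CZ{\mathcal Z}
\def\m{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Products of minors of a symmetric hypermatrix and regularity of powers of Segre-Veronese ideals}
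\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{quote} ABSTRACT. The $2$-minors of a generic symmetric hypermatrix generate the ideal $I$ of a Segre-Veronese variety (\cite{Be}), and its $3$-minors generate the ideal of the secant variety (\cite{R1}). We extend both results to all orders of vanishing: products of $2$-minors and $3$-minors give the symbolic power $I^{(k)}$ in every degree $\geq 2k-1$. We also prove that $\reg I^k=\reg I^{(k)}=\max\{2k,\,k+\reg I-1\}$ for every Segre-Veronese variety and every $k$. This determines the powers with a linear resolution, and we compute their Betti numbers.
\end{quote}}

\section{Introduction}

This paper is about the forms that vanish to a prescribed order on a Segre-Veronese variety, and about the free resolutions of the powers of its ideal. We work in characteristic zero.

Let $X\subset\PP^{N-1}$ be the image of $\PP^{n_1-1}\times\cdots\times\PP^{n_t-1}$ under the sections of $\CO(d_1,\ldots,d_t)$, and let $I$ be its ideal. Let $\CA$ be the generic symmetric hypermatrix of the same format and $I_r(\CA)$ the ideal of its $r$-minors. Bernardi proved in \cite{Be} that $I=I_2(\CA)$, extending the result of H\`a for Segre varieties (\cite{Ha}). Later Raicu proved that $I_3(\CA)$ is the ideal of the variety $\sigma_2(X)$ of secant lines (\cite{R1}). The first syzygies of $I$ are studied in \cite{HSS} and \cite{BCR}.

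The theorems of Bernardi and Raicu are the first members of two infinite families. With $\m$ the irrelevant ideal, we prove in Theorem \ref{products} that
\begin{equation}\label{dec}
I_2(\CA)^k=I^{(k)}\cap\m^{2k},\qquad
I_2(\CA)^k\,I_3(\CA)=I(\sigma_2(X))\cap I^{(k+2)}\cap\m^{2k+3}
\end{equation}
for all $k$. In particular $I^{(k)}$ agrees with $I_2(\CA)^k+I_2(\CA)^{k-2}I_3(\CA)$ from degree $2k-1$ on. We do not describe it in lower degrees, where minors, of whatever size, are in general not enough.

Our main result on resolutions (Theorem \ref{regularity}) is the formula
\begin{equation}\label{regformula}
\reg I^k=\reg I^{(k)}=\max\Big\{2k,\ k+1+\dim X-\max_i\big\lceil n_i/d_i\big\rceil\Big\}.
\end{equation}
It holds for all $k\geq1$ and all formats with $I\neq0$. Thus $I^k$ has a linear resolution exactly when $k\geq\reg I-1$, and Corollary \ref{betti} gives its Betti numbers in that case. The remaining powers are linear for at least as many steps as $I$ (Theorem \ref{Np}).

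For ordinary matrices, decompositions like (\ref{dec}) are classical: see \cite{DEP} for generic matrices, \cite{Ab} for symmetric ones and \cite{C1} for Hankel ones. Formula (\ref{regformula}) was known for $k=1$ (see \cite{CM}), for generic matrices (\cite{R2}), and for the varieties of minimal degree among the $X$'s (\cite{C2}, \cite{BCV}). For Veronese varieties, Wahl proved that $H^1(\CI_X^2(m))=0$ for $m\geq3$ (\cite{Wa}); see \cite{Ve} for related vanishing statements on higher powers. In general $\reg I^k$ is a linear function of $k$ for $k\gg0$ (\cite{CHT}, \cite{Ko}). The results of \cite{BEL} and \cite{EHL} on smooth varieties bound the regularity and the saturation degree of $I^k$ by $2k+N-1$.

Our approach is to study a form through its initial form along $X$, which is a section of a symmetric power of the conormal bundle. The difficulty is that the conormal bundle usually has sections of degree two that do not come from quadrics. We show that each of them becomes a combination of quadrics after multiplication by a single suitable variable. This yields all the relations among the initial forms of products of quadrics, in the degrees we need (Proposition \ref{presentation}), and (\ref{dec}) follows. For (\ref{regformula}) we resolve the symmetric powers of the conormal bundle and bound the weights of the syzygy bundles of that resolution (Proposition \ref{vanishing}).

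\section{Preliminaries}\label{prelim}

Let $K$ be an algebraically closed field of characteristic zero. For $i=1,\ldots,t$ let $V_i$ be a vector space of dimension $n_i\geq2$ with basis $x_{i0},\ldots,x_{i,n_i-1}$, and let $\PP(V_i)$ be the projective space whose linear forms are the elements of $V_i$. Fix $d=(d_1,\ldots,d_t)$ with all $d_i\geq1$.

\Not
\begin{itemize}
\item $X=\prod\PP(V_i)$, $n=\dim X$, $L=\CO(d)$ and $G=\prod GL(V_i)$.
\item $V=H^0(L)$, $N=\dim V$, $S=\Sym V$ and $R=S/I=\bigoplus_{m\geq0}H^0(L^m)$. We assume $I\neq0$, which only excludes $t=d_1=1$. The ideal sheaf of $X$ in $\PP(V)$ is $\CI$. The degree $m$ part of a graded module $W$ is $W_m$.
\item For a bundle $\CG$ on $X$ we write $\CG(c)=\CG\otimes L^c$ if $c\in\mathbb Z$, and $\CG[u]=\CG\otimes\CO(u)$ if $u\in\mathbb Z^t$. The standard basis of $\mathbb Z^t$ is $e_1,\ldots,e_t$, and $|u|=\sum u_i$.
\item If $\CG$ is globally generated, $M_\CG$ is the kernel of $H^0(\CG)\otimes\CO\to\CG$.
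\item $\Gamma(\CG)=\bigoplus_{u\in\mathbb N^t}H^0(\CG[u])$. It is a module over the polynomial ring $\Gamma(\CO)=\Sym(\bigoplus V_i)$, and its regularity refers to the total degree $|u|$.
\end{itemize}

The hypermatrix $\CA$ has $|d|$ indices, or \emph{slots}, of which $d_i$ belong to the $i$-th factor. A \emph{word} is a choice of a letter $x_{ij}$ for each slot of the $i$-th factor, for all $i$. The corresponding entry of $\CA$ is the product of these letters, which is a variable of $S$. A \emph{flattening} is a partition of the slots into two nonempty sets. It gives a decomposition $L=A\otimes B$. Its minors are the determinants $\det(a_\mu b_\nu)$, computed in $S$, with monomials $a_\mu\in H^0(A)$ and $b_\nu\in H^0(B)$.

Recall that $X$ satisfies $N_p$ if $\Tor^S_j(R,K)_e=0$ for all $j\leq p$ and $e\geq j+2$. We use the following known results; of (b) we need only the part of degree three.

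\begin{theorem}\label{known}
{\rm (a)} {\rm(\cite{Be})} $I=I_2(\CA)$.

{\rm (b)} {\rm(\cite{R1})} $I(\sigma_2(X))=I_3(\CA)$.

{\rm (c)} {\rm(\cite[Section 4]{BCR})} $X$ satisfies $N_p$ for $p=1+\min d_i$.
\end{theorem}

Let $o\in X$ be the point where all the $x_{ij}$ with $j\geq1$ vanish. The diagonal torus of $G$ acts on the fiber at $o$ of any $G$-homogeneous bundle, and we write its weights as Laurent monomials in the $x_{ij}$. For instance the weight of $\CO(e_i)$ is $x_{i0}$.

\begin{defi}
A vector bundle on $X$ is ``of class $r$'' if it has a finite filtration by subbundles whose quotients have the form $\CG_1\boxtimes\cdots\boxtimes\CG_t$, with each $\CG_i$ an $r$-regular bundle on $\PP(V_i)$.

A homogeneous bundle has ``level $\geq e$'' if every weight $\prod x_{ij}^{a_{ij}}$ of its fiber at $o$ satisfies $a_{i0}-a_{ij}\geq e$ for all $i$ and all $j\geq1$.
\end{defi}

A bundle of class $r$ is also of class $r+1$. The bundle $\CO(-e_i)$ is of class $1$ and $L$ is of class $-1$. Lower bounds for the level add under tensor products, and they pass to homogeneous subbundles and quotients.

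\begin{lemma}\label{class}
\begin{enumerate}
\item The tensor product of bundles of classes $r$ and $s$ is of class $r+s$.
\item A bundle of class $1$ has no higher cohomology.
\item If $\CG$ is of class $0$, then it is globally generated, $M_\CG$ is of class $1$, and $\reg\Gamma(\CG)\leq0$. If $\CH$ is also of class $0$, then $H^0(\CG)\otimes H^0(\CH)\to H^0(\CG\otimes\CH)$ is onto.
\item A homogeneous bundle of level $\geq-r$ is of class $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
On one projective space, items 1--3 are standard properties of regularity (\cite[Section 1.8]{La}). They extend to box products by the K\"unneth formula; note that $M_{\CG_1\boxtimes\cdots\boxtimes\CG_t}$ is filtered by box products of the $\CG_i$ and the $M_{\CG_i}$. They then extend along filtrations, because $H^0$ is exact on bundles of class $1$.

A homogeneous bundle is filtered by box products of irreducible homogeneous bundles. Up to a twist, item 4 therefore says that an irreducible bundle $S_\mu M_{\CO(1)}\otimes\CO(a)$ on $\PP(V_i)$ is $0$-regular when $a\geq\mu_1\geq\mu_2\geq\cdots$. By Bott's theorem (\cite[Chapter 4]{We}), $H^q(S_\mu M_{\CO(1)}\otimes\CO(a-q))\neq0$ with $q\geq1$ would require $\mu_q\geq a+1$.
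\end{proof}

\Ex If $A=\CO(u)$ with $u\in\mathbb N^t$, then $H^0(A)\otimes A$ has level $\geq0$, and so has $M_A\otimes A$.

\section{Products of minors}

\subsection{Definitions and Remarks}

Since $X$ is smooth, $I^{(k)}=\bigoplus_mH^0(\CI^k(m))$. It consists of the forms whose derivatives of order less than $k$ lie in $I$. In particular, Euler's formula gives
\begin{equation}\label{euler}
I^{(k+1)}\subset\m\,I^{(k)}.
\end{equation}

Let $\CN=(\CI/\CI^2)(1)$. It is the subbundle of $V\otimes\CO$ whose fiber at a point consists of the sections of $L$ vanishing to order at least two there. Put $\CF=\CN(1)$. This bundle has level $\geq0$, and $(\CI^l/\CI^{l+1})(m)=(S^l\CF)(m-2l)$.

\begin{defi}
The ``initial form'' of $f\in I^{(l)}_m$ is its class
$$\ini_l(f)\in H^0\big((S^l\CF)(m-2l)\big)\subset S_l\otimes R_{m-l}.$$
\end{defi}

Explicitly, let $\tau:S\to S\otimes R$ be the algebra map given by $v\mapsto v\otimes1+1\otimes v$ for $v\in V$. Then $f\in I^{(l)}$ if and only if $\tau(f)$ has no terms of degree less than $l$ in the first factor, and $\ini_l(f)$ is the term of degree $l$. Initial forms are multiplicative, and the kernel of $\ini_l$ is $I^{(l+1)}$. The kernel of the composite $S\to S\otimes R\to R\otimes R$ is $I(\sigma_2(X))$.

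\Ex Let $f=\det(a_\mu b_\nu)$ be an $(l+1)$-minor, with cofactors $f_{\mu\nu}$. Over $R$ the matrix has rank at most one, so
\begin{equation}\label{inminor}
f\in I^{(l)}\qquad\hbox{and}\qquad\ini_l(f)=\sum_{\mu,\nu}f_{\mu\nu}\otimes a_\mu b_\nu .
\end{equation}

\Not We write $Q$ for the space of quadrics in $I$, and $T=I^{(2)}_3$.

\Obs A cubic singular along $X$ vanishes on every secant line. Hence, by Theorem \ref{known}(b) and (\ref{inminor}), $T$ is the span of the $3$-minors of $\CA$.

\subsection{The Casimir operator}

The next lemma adapts the Casimir operator argument behind Kostant's theorem on the quadrics through a highest weight orbit (see also \cite{Li}).

\begin{lemma}\label{casimir}
For every $k\geq1$ we have $\m\,I^{(k)}\subset I\,I^{(k-1)}$. In particular $\m T\subset I^2$.
\end{lemma}

\begin{proof}
Let $E^i_{rs}$ be the elementary matrices of $\mathfrak{gl}(V_i)$, and put $\Theta=\sum_{i,r,s}E^i_{rs}\otimes E^i_{sr}$. Consider two irreducible $G$-modules with highest weights $\lambda$ and $\mu$. On a summand of their tensor product with highest weight $\nu$, the operator $2\Theta$ acts by $c(\nu)-c(\lambda)-c(\mu)$, where $c$ denotes the Casimir eigenvalue. As $c(\nu)\leq c(\lambda+\mu)$, all eigenvalues of $\Theta$ are at most the standard scalar product $(\lambda,\mu)$, which is the eigenvalue for $\nu=\lambda+\mu$.

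Now let $\lambda$ be the highest weight of $V$, with highest weight vector $w=\prod x_{i0}^{d_i}$. A weight $\mu$ of $S_m$ satisfies $(\lambda,\mu)<m(\lambda,\lambda)$ unless $\mu=m\lambda$. The latter weight space is spanned by $w^m\notin I$. So $\Psi=m(\lambda,\lambda)-\Theta$ is invertible on $V\otimes I^{(k)}_m$.

By the formulas of Euler and Leibniz, multiplication in $S$ sends $\Psi(v\otimes f)$ to
$$\sum_u q_{v,u}\frac{\partial f}{\partial u},\qquad
q_{v,u}=(\lambda,\lambda)\,vu-\sum_{i,r,s}(E^i_{rs}v)(E^i_{sr}u),$$
where $u$ runs over the variables of $S$. Each $q_{v,u}$ lies in $I$, because $R_2$ is irreducible of highest weight $2\lambda$. Each $\partial f/\partial u$ lies in $I^{(k-1)}$.
\end{proof}

\Obs It follows that $\m^{k-1}I^{(k)}\subset I^k$. By degrees, the exponent $k-1$ cannot be lowered if $\CA$ has a nonzero $(k+1)$-minor.

\subsection{Relations among initial forms}

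The aim of this subsection is Proposition \ref{presentation}. We identify $Q$ with $\ini_1(Q)\subset H^0(\CF)$. Since $Q$ generates $I$, there is an exact sequence
$$0\to M_Q\to Q\otimes\CO\to\CF\to0 .$$
We first compare the kernel $M_Q$ with $M_\CF$.

View $V\otimes V$ as the sections of $L\boxtimes L$, and use primes for the variables of the second copy of $X$. By Pieri's rule it is the direct sum of pairwise nonisomorphic irreducible modules $Q_b$, for $b\in\mathbb N^t$ with $b_i\leq d_i$. Their highest weight vectors are
$$h_b=\prod_iy_i^{b_i}(x_{i0}x'_{i0})^{d_i-b_i},\qquad y_i=x_{i0}x'_{i1}-x_{i1}x'_{i0}.$$
The section $h_b$ vanishes to order exactly $|b|$ on the diagonal, and exchanging the two copies of $X$ multiplies it by $(-1)^{|b|}$. Now $H^0(\CF)$ consists of the sections vanishing to order at least two on the diagonal, and $Q$ of the symmetric ones among them. Therefore
$$H^0(\CF)=Q\oplus Q^-,\qquad Q^-=\bigoplus_{|b|\geq3,\ |b|\ \rm odd}Q_b .$$
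For each $b$ occurring in $Q^-$, let $\CK_b$ be the kernel of the surjective evaluation map
$$\CU_b=\bigoplus_{i:\,b_i>0}V_i\otimes\CO(-e_i)\longrightarrow\CO .$$

\begin{lemma}\label{summand}
Let $\CE$ be a bundle such that $H^1(M_\CF\otimes\CE)=0$ and $H^1(\CK_b\otimes\CE)=0$ for all these $b$. Then $H^1(M_Q\otimes\CE)=0$.
\end{lemma}

\begin{proof}
Suppose $b_i>0$ and write $h_b=y_ig$. The factor $g$ is symmetric and vanishes to order at least two on the diagonal. For $v\in V_i$ we have
$$v'h_b=x'_{i1}\cdot(x_{i0}v'+vx'_{i0})g\;-\;x'_{i0}\cdot(x_{i1}v'+vx'_{i1})g ,$$
and both sections $(x_{ij}v'+vx'_{ij})g$ lie in $Q$. By equivariance, $V_i\cdot Q_b\subset V_i\cdot Q$ inside $H^0(\CF[e_i])$.

Choose a linear map $\psi:V_i\otimes Q_b\to V_i\otimes Q$ that preserves the product. Then $\xi\mapsto\xi-\psi(\xi)$ maps $V_i\otimes Q_b$ to $H^0(M_\CF[e_i])$. Together these maps define $\theta:\CU\to M_\CF$, where $\CU=\bigoplus_bQ_b\otimes\CU_b$. The composite of $\theta$ with the projection $M_\CF\to Q^-\otimes\CO$ is the evaluation map, so it is onto. The kernel of that projection is $M_Q$. We get an exact sequence
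$$0\to\bigoplus_bQ_b\otimes\CK_b\to\CU\oplus M_Q\to M_\CF\to0,$$
and it suffices to tensor it with $\CE$.
\end{proof}

\begin{lemma}\label{H1}
Let $\CG$ and $\CH$ be of class $0$, and let $\CB$ be one of $\CO$, $M_\CG$, $\CK_{b'}$, $M_Q$. Then $H^1(M_Q\otimes\CB\otimes\CH(1))=0$.
\end{lemma}

\begin{proof}
We may assume that $\CH$ is a box product of $0$-regular bundles. We claim that
\begin{equation}\label{Kb}
H^1(\CK_b\otimes\CB\otimes\CH(1))=0\qquad\hbox{for }\CB=\CO,\ M_\CG,\ \CK_{b'}.
\end{equation}
Put $\CE=\CB\otimes\CH(1)$. By the definition of $\CK_b$, it is enough to prove:
\begin{itemize}
\item[(i)] $H^1(\CE[-e_i])=0$ for all $i$;
\item[(ii)] $H^0(\CE)=\sum_{b_i>0}V_i\cdot H^0(\CE[-e_i])$.
\end{itemize}

For $\CB=\CO$ or $M_\CG$, the bundle $\CE[-e_i]$ is of class $1$, which gives (i). For $\CB=\CK_{b'}$, the bundle $\CU_{b'}\otimes\CH[d-e_i]$ is of class $1$. Its sections map onto those of $\CH[d-e_i]$, because $\Gamma(\CH)$ is generated in degree $0$ and $d-e_i$ has a positive entry on the support of $b'$. This gives (i) again.

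For (ii), we exhibit a multigraded submodule $W\subset\Gamma(\CB\otimes\CH)$ that is generated in total degree $\leq2$ and has $W_d=H^0(\CE)$. This suffices. Indeed, if a generator has degree $u\leq d$, then $|u|\leq2<|b|$, so $u_i<b_i\leq d_i$ for some $i$. All its multiples of degree $d$ then lie in $V_i\cdot W_{d-e_i}$.

For $\CB=\CO$ take $W=\Gamma(\CH)$. For $\CB=M_\CG$ take the kernel of the surjection $H^0(\CG)\otimes\Gamma(\CH)\to\Gamma(\CG\otimes\CH)$, which has regularity $\leq1$ by Lemma \ref{class}. For $\CB=\CK_{b'}$ take the kernel of
$$\bigoplus_{b'_i>0}V_i\otimes\Gamma(\CH)(-e_i)\longrightarrow\Gamma(\CH).$$
Write $\Gamma(\CH)=\Gamma'\otimes_K\Gamma''$, where $\Gamma'$ collects the factors with $b'_i>0$. Both $\Gamma'$ and $\Gamma''$ are generated in degree $0$ and have linear resolutions. The image of the map is $\Gamma'_{\geq1}\otimes_K\Gamma''$, which has regularity $\leq1$, as does the source. So $\reg W\leq2$, and (\ref{Kb}) is proved.

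For the same three choices of $\CB$ we also have $H^1(M_\CF\otimes\CB\otimes\CH(1))=0$. In the first two cases the bundle is of class $1$, and the third is (\ref{Kb}) with $\CG=\CF$. Lemma \ref{summand} now gives the statement for these three choices. The cases $\CB=M_\CF$ and $\CB=\CK_b$ are then the hypotheses of Lemma \ref{summand} for the bundle $M_Q\otimes\CH(1)$, and this gives the case $\CB=M_Q$.
\end{proof}

\begin{propos}\label{presentation}
Let $Z=H^0(M_Q(1))\subset V\otimes Q$. For all $c,l\geq1$ the map
$$R_c\otimes S^lQ\longrightarrow H^0\big((S^l\CF)(c)\big)$$
is onto, and its kernel is $R_{c-1}\cdot Z\cdot S^{l-1}Q$, the product being taken in $R\otimes\Sym Q$.
\end{propos}

\begin{proof}
Let $\CH$ be of class $0$, and let $\CE$ be $\CH(1)$ or $M_Q\otimes\CH(1)$. By Lemmas \ref{class} and \ref{H1} we have $H^1(M_Q\otimes\CE)=H^1(M_L\otimes\CE)=0$. So the maps
\begin{equation}\label{mult}
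H^0(\CE)\otimes Q\to H^0(\CE\otimes\CF),\qquad H^0(\CE)\otimes V\to H^0(\CE(1))
\end{equation}
are onto. Factor the multiplication map $\mu_l:R_c\otimes Q^{\otimes l}\to H^0(\CF^{\otimes l}(c))$ as
$$R_c\otimes Q^{\otimes l}\xrightarrow{\ \mu_{l-1}\otimes1\ }H^0(\CF^{\otimes(l-1)}(c))\otimes Q\longrightarrow H^0(\CF^{\otimes l}(c)).$$
The second map is onto. Its kernel is $H^0(\CF^{\otimes(l-1)}\otimes M_Q(c))$, which by repeated use of (\ref{mult}) is the image of $R_{c-1}\otimes Q^{\otimes(l-1)}\otimes Z$. By induction on $l$, the map $\mu_l$ is onto, and its kernel is the sum of the images of $R_{c-1}\otimes Q^{\otimes(l-1)}\otimes Z$ with $Z$ placed in each of the $l$ positions. Taking coinvariants under the symmetric group, which is exact, concludes the proof.
\end{proof}

\subsection{Initial forms of equations of the secant variety}

Let $\CJ_l$ be the kernel of the multiplication map $S^l\CN\to R_l\otimes\CO$. It is a homogeneous bundle. If $f\in I^{(l)}_m$ vanishes on $\sigma_2(X)$, then $\ini_l(f)\in H^0(\CJ_l(m-l))$.

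The product of two sections vanishing at a point vanishes to order at least two there. So each flattening gives a map
$$\textstyle\bigwedge^2M_A\otimes\bigwedge^2M_B\to\CJ_2,\qquad
(a_1\wedge a_2)\otimes(b_1\wedge b_2)\mapsto\det(a_\mu b_\nu).$$

\begin{lemma}\label{toric}
For $l\geq2$, the induced map $\bigoplus\bigwedge^2M_A\otimes\bigwedge^2M_B\otimes S^{l-2}\CN\to\CJ_l$ is onto, the sum being over all flattenings.
\end{lemma}

\begin{proof}
By homogeneity we may work at $o$. Call the letter $x_{ij}$ \emph{marked} if $j\geq1$. The fiber $\CN_o$ is spanned by the words with at least two marked letters. So a monomial of $S^l\CN_o$ is represented by an array with $l$ rows and $|d|$ columns, having at least two marked letters in each row. The fiber of $\CJ_l$ is spanned by the differences of two arrays that contain the same letters with the same multiplicities.

We may assume that this holds column by column. Indeed, matching the occurrences of the letters of $V_i$ in the two arrays gives a $d_i$-regular bipartite multigraph on the two sets of rows. It splits into $d_i$ perfect matchings, and we assign one to each slot.

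Modulo the image of our map we can permute rows, and we can make the following move. Choose two rows and a set $C$ of columns such that each of the two rows has a marked letter inside $C$ and one outside $C$; then exchange their entries in $C$. We show that these operations connect the two arrays.

Let $U$ and $U'$ be the sets of marked positions of two rows, and suppose $|U|\geq|U'|+2$. If they meet, let $C$ consist of one element of $U\cap U'$ and one of $U\setminus U'$. If they do not, let $C$ consist of two elements of $U$ and one of $U'$. In both cases the move is allowed, and the new sizes are $|U|-1$ and $|U'|+1$. We can thus make the numbers of marked letters in the rows of each array differ by at most one. After permuting rows, these numbers agree in the two arrays.

The patterns of marked positions are now two $0$-$1$ matrices with the same row and column sums. By Ryser's theorem (\cite{Ry}), they are connected by interchanges of submatrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and these are moves with $|C|=2$. Finally, moves with $|C|=1$ permute the marked letters of each column arbitrarily.
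\end{proof}

\begin{propos}\label{secant}
Let $l\geq2$ and $m\geq2l$. Every section of $\CJ_l(m-l)$ is the initial form of an element of $(I^{l-2}I_3(\CA))_m$.
\end{propos}

\begin{proof}
By Lemma \ref{toric}, $\CJ_l(m-l)$ is a quotient of the sum of the bundles
$$\textstyle\big(\bigwedge^2M_A\otimes A^2\big)\otimes\big(\bigwedge^2M_B\otimes B^2\big)\otimes(S^{l-2}\CF)(m-2l).$$
The three factors have level $\geq0$, hence so has the kernel of this surjection. By Lemma \ref{class}, every section of $\CJ_l(m-l)$ is a sum of products of sections of the three factors.

Theorem \ref{known}(c) gives property $N_2$ for the Segre-Veronese variety defined by $A$. By the Koszul description of $\Tor_2$ in degree $4$, the space $H^0(\bigwedge^2M_A\otimes A^2)$ is then spanned by the products of sections of $A$ with the elements
$$(a_2\wedge a_3)\otimes a_1-(a_1\wedge a_3)\otimes a_2+(a_1\wedge a_2)\otimes a_3 .$$
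The same holds for $B$. By (\ref{inminor}), a product of two such elements, one for $A$ and one for $B$, maps to $\ini_2(\det(a_\mu b_\nu))$. Moving the remaining sections of $A$ and $B$ to the third factor, we obtain
$$H^0(\CJ_l(m-l))\subset\ini_2(T)\cdot H^0\big((S^{l-2}\CF)(m-2l+1)\big).$$
The last space consists of initial forms of elements of $I^{l-2}$. This is clear for $l=2$, and follows from Proposition \ref{presentation} for $l>2$.
\end{proof}

\subsection{The ideals generated by products of minors}

\begin{theorem}\label{products}
Let $X$ be a Segre-Veronese variety, with ideal $I$ and generic symmetric hypermatrix $\CA$. Then:
\begin{enumerate}
\item $I_2(\CA)^k=I^{(k)}\cap\m^{2k}$ for all $k\geq1$;
\item $I_2(\CA)^k+I_2(\CA)^{k-2}I_3(\CA)=I^{(k)}\cap\m^{2k-1}$ for all $k\geq2$;
\item $I_2(\CA)^k\,I_3(\CA)=I(\sigma_2(X))\cap I^{(k+2)}\cap\m^{2k+3}$ for all $k\geq0$.
\end{enumerate}
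\end{theorem}

\begin{proof}
The inclusions from left to right follow from (\ref{inminor}). Item 1 holds for $k=1$. Assuming it for $k$, we prove items 1 and 2 for $k+1$.

Let $f\in I^{(k+1)}_m$ with $c=m-2k\geq1$. By induction $f\in I^k$, so $f$ is the image of some $F\in S_c\otimes S^kQ$. Since $\ini_k(f)=0$, Proposition \ref{presentation} gives
$$F\in I_c\otimes S^kQ+S_{c-1}\cdot Z\cdot S^{k-1}Q .$$
Multiplication sends $Z$ to cubics of $I$ killed by $\ini_1$, that is, into $T$. Hence $f\in I^{k+1}+TI^{k-1}$, which is item 2. If $m\geq2k+2$, then $f\in I^{k+1}+\m TI^{k-1}=I^{k+1}$ by Lemma \ref{casimir}, which is item 1.

For item 3, let $f\in I(\sigma_2(X))\cap I^{(l)}_m$ with $l\geq k+2$ and $m\geq2k+3$. As long as $2l\leq m$, Proposition \ref{secant} lets us subtract an element of $I^{l-2}I_3(\CA)\subset I^kI_3(\CA)$ and so increase $l$. We may therefore assume $2l>m$.

If $m=2s-1$, then $s\geq k+2$, and $f\in I^{(s)}_{2s-1}\subset I^{s-2}I_3(\CA)$ by item 2. If $m=2s$, then again $s\geq k+2$, and $f\in I^{(s+1)}_{2s}\subset V\cdot I^{(s)}_{2s-1}$ by (\ref{euler}). In both cases $f\in I^kI_3(\CA)$.
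\end{proof}

\Ex The degree $2k-1$ in item 2 cannot be lowered in general, even if larger minors are allowed. Let $X$ be the cubic Veronese surface and $k=3$. The Aronhold quartic vanishes on all sums of three cubes, so it lies in $I^{(3)}_4$. But $I^3+I\cdot I_3(\CA)$ is zero in degree $4$, and $\CA$ has no nonzero $4$-minors.

\section{Regularity of the powers}

Put
$$a=-\max_i\lceil n_i/d_i\rceil .$$
Then $H^n(L^c)\neq0$ if and only if $c\leq a$.

\subsection{Symmetric powers of the conormal bundle}

By Bott's formula for $\Omega^j_{\PP^r}$ and the K\"unneth formula, the cohomology of $\Omega^j_X(s)$ is concentrated in degree $0$ if $s>0$, in degree $j$ if $s=0$, and in degree $n$ if $s<0$.

Let $\CP=(V\otimes\CO)/\CN$ be the bundle of principal parts of $L$. It is an extension of $L$ by $\Omega^1_X(1)$, so there are exact sequences
\begin{equation}\label{parts}
0\to\Omega^j_X(j)\to\textstyle\bigwedge^j\CP\to\Omega^{j-1}_X(j)\to0 .
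\end{equation}
The fiber $\CP_o$ has as a basis the monomial $w=\prod x_{i0}^{d_i}$ and the monomials $wx_{is}/x_{i0}$ with $s\geq1$. In a product of distinct basis elements, $x_{i0}$ has exponent at least $0$ and $x_{is}$ has exponent at most $1$. Therefore
\begin{equation}\label{levelP}
\textstyle\bigwedge^j\CP\ \hbox{ has level }\geq-1\ \hbox{ for every }j.
\end{equation}
The point is that this bound does not depend on $j$.

\begin{propos}\label{vanishing}
Let $l\geq0$, $q\geq1$ and $c+q\geq l+1$. Then $H^q((S^l\CN)(c))=0$, unless $q=n$ and $c\leq a$. Moreover $H^n((S^l\CN)(a))\neq0$ for every $l\geq0$.
\end{propos}

\begin{proof}
We may assume $q\leq n$. We use the standard resolution (a similar one is used for the normal bundle in \cite{EHL})
$$0\to S^l\CN\to\mathcal C^0\to\cdots\to\mathcal C^l\to0,\qquad
\mathcal C^j=S^{l-j}V\otimes\textstyle\bigwedge^j\CP .$$
Let $\CZ^j$ be the kernel of $\mathcal C^j\to\mathcal C^{j+1}$, so that $\CZ^0=S^l\CN$ and $\CZ^j=0$ for $j>l$.

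\begin{description}
\item[If $\mathbf{c\geq1}$,] the bundles $\mathcal C^j(c)$ have no higher cohomology, by (\ref{parts}). Hence $H^q(\CZ^0(c))\simeq H^1(\CZ^{q-1}(c))$. This is zero if $q-1>l$. Otherwise put $h=l-q+1$, so that $0\leq h\leq c$. Then $\CZ^{q-1}(c)$ is a homogeneous subbundle of
$$S^h(V\otimes L)\otimes L^{c-h}\otimes\textstyle\bigwedge^{q-1}\CP .$$
By (\ref{levelP}) it has level $\geq-1$, so its $H^1$ vanishes by Lemma \ref{class}.

\item[If $\mathbf{c\leq0}$,] it is enough to show that $H^{q-j}(\mathcal C^j(c))=0$ for $0\leq j\leq l$. Note that $q-j\geq1-c\geq1$. We use (\ref{parts}) again. If $j+c>0$, there is no higher cohomology. If $j+c=0$, the cohomology lies in degrees at most $j=-c<q-j$. If $j+c<0$, it lies in degree $n$, and $q-j=n$ forces $j=0$ and $q=n$. In that case the group is $S^lV\otimes H^n(L^c)$, which is zero unless $c\leq a$.
\end{description}

Finally, $H^n((S^l\CN)(a))$ is dual to $H^0((S^l\CN)^\vee\otimes\omega_X(-a))$. This is nonzero, because $(S^l\CN)^\vee$ is a nonzero globally generated bundle and $\omega_X(-a)$ has a nonzero section.
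\end{proof}

\subsection{The regularity formula}

\begin{theorem}\label{regularity}
Let $I\neq0$ be the ideal of a Segre-Veronese variety. For every $k\geq1$,
$$\reg I^k=\reg I^{(k)}=\max\{2k,\ k+n+a+1\}=\max\{2k,\ k+\reg I-1\}.$$
In particular, $I^k$ has a linear resolution if and only if $k\geq\reg I-1$.
\end{theorem}

\begin{proof}
Let $X_k$ be the scheme defined by $\CI^k$. The sheaf $\CO_{X_k}(m)$ is filtered by the bundles $(S^l\CN)(m-l)$ with $0\leq l<k$. We first show that, for $i\geq1$ and $m\geq2k-i$,
\begin{equation}\label{van}
H^i(\CI^k(m))=0\qquad\hbox{unless $i=n+1$ and $m\leq k-1+a$.}
\end{equation}
As $H^i(\CO_{\PP(V)}(m))=0$ in this range, $H^i(\CI^k(m))$ is the cokernel of $H^{i-1}(\CO_{\PP(V)}(m))\to H^{i-1}(\CO_{X_k}(m))$.

Let $i=1$. Then $m>2l$ for all $l<k$, so each map $\ini_l:I^{(l)}_m\to H^0((S^l\CN)(m-l))$ is onto, by Proposition \ref{presentation} (or trivially, for $l=0$). Hence $S_m\to H^0(\CO_{X_k}(m))$ is onto.

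Let $i=q+1\geq2$. For $l<k$ we have $(m-l)+q\geq2k-1-l\geq l+1$. So Proposition \ref{vanishing} gives $H^q(\CO_{X_k}(m))=0$, unless $q=n$ and $m-l\leq a$ for some $l<k$. This proves (\ref{van}).

Put $r=\max\{2k,k+n+a+1\}$. By (\ref{van}) the sheaf $\CI^k$ is $r$-regular, that is, $\reg I^{(k)}\leq r$. By Theorem \ref{products}, the module $I^{(k)}/I^k$ is zero in degrees $\geq2k$. Hence $\reg I^k\leq r$ too.

For the opposite inequalities it suffices to see that $\CI^k$ is not $(r-1)$-regular.

Suppose $r=2k$. Every section of $\CI^k(2k-1)$ vanishes on all the secant lines of $X$. These are not all contained in $X$, since $X$ is not a linear space. So $\CI^k(2k-1)$ is not globally generated.

Suppose $r>2k$. Since $a\leq-1$, we have $n>k\geq1$. Put $m=k-1+a=r-n-2$. For $l\leq k-2$ we have $(m-l)+(n-1)=r-3-l\geq l+1$, so $H^{n-1}(\CO_{X_{k-1}}(m))=0$ by Proposition \ref{vanishing} (with $X_0=\emptyset$). Also $H^n(\CO_{\PP(V)}(m))=0$. We get injections
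$$0\neq H^n\big((S^{k-1}\CN)(a)\big)\hookrightarrow H^n(\CO_{X_k}(m))\hookrightarrow H^{n+1}(\CI^k(m)),$$
and $m+n+1=r-1$, as required.

It remains to note that $n+a\geq0$ when $I\neq0$, so the case $k=1$ reads $\reg I=n+a+2$.
\end{proof}

\Ex For the Segre product of $t\geq2$ lines, $\reg I^k=\max\{2k,k+t-1\}$. For the $d$-uple Veronese embedding of $\PP^n$ with $d>n$, $\reg I^k=\max\{2k,k+n\}$. For a generic $n_1\times n_2$ matrix with $n_1\geq n_2$ we recover the value $\max\{2k,k+n_2-1\}$ of \cite{R2}.

\section{Syzygies of the powers}

We first compute the Betti numbers of the powers that have a linear resolution. By Bott's formula, for $s>0$,
$$h^0(\Omega^j_X(s))=\sum_{\substack{j_1+\cdots+j_t=j\\ 0\leq j_i<n_i}}\ \prod_{i=1}^t\binom{sd_i-1}{j_i}\binom{sd_i+n_i-1-j_i}{sd_i}.$$

\begin{corol}\label{betti}
For every $k\geq1$ and $m\geq2k$,
$$\dim(I^k)_m=\dim S_m-\sum_{j=0}^{k-1}(-1)^j\,\dim S_{k-1-j}\cdot h^0\big(\Omega^j_X(m-k+1+j)\big).$$
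If $k\geq\reg I-1$, the $p$-th Betti number of $I^k$ is
$$\sum_{s=0}^p(-1)^s\binom N{p-s}\dim(I^k)_{2k+s}.$$
\end{corol}

\begin{proof}
By Theorem \ref{products}, Proposition \ref{presentation} and Lemma \ref{class}, we have $\dim(S/I^k)_m=\sum_{l<k}\chi((S^l\CN)(m-l))$. Use the resolution $\mathcal C^\bullet$ and (\ref{parts}), and put $h=l-j$. The sum becomes
$$\sum_{h=0}^{k-1}\dim S_h\sum_{j=0}^{k-1-h}(-1)^j\Big(\chi\big(\Omega^j_X(m-h)\big)+\chi\big(\Omega^{j-1}_X(m-h)\big)\Big).$$
The inner sum telescopes, which gives the first formula. The second expresses the Betti numbers of a linear resolution through the Hilbert series.
\end{proof}

\Ex For the Segre variety $\PP^1\times\PP^1\times\PP^1\subset\PP^7$ we have $\reg I=3$. The square $I^2$ has a linear resolution, with Betti numbers $43,120,135,80,30,8,1$.

\medskip
For the lower powers we use a change of rings argument of the kind used in \cite{BCR}.

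\begin{theorem}\label{Np}
Suppose that $X$ satisfies $N_p$. Then for all $k\geq1$ and $j\leq p-1$, the module $\Tor^S_j(I^k,K)$ is concentrated in degree $2k+j$. In particular this holds for $j\leq\min d_i$, so every power of $I_2(\CA)$ is linearly presented.
\end{theorem}

\begin{proof}
For $\CG$ of class $0$ put $R(\CG)=\bigoplus_{c\geq0}H^0(\CG(c))$. By Lemma \ref{class}, the bundle $\CG'=M_\CG(1)$ is again of class $0$, and
$$0\to R(\CG')(-1)\to H^0(\CG)\otimes R\to R(\CG)\to0$$
is exact. Induction on $j$, for all such $\CG$ at once, gives
\begin{equation}\label{torG}
\Tor^S_j(R(\CG),K)_e=0\qquad\hbox{for }j\leq p,\ e\geq j+2 .
\end{equation}

Now let $j\leq p-1$ and $e>2k+j$. By the Koszul complex, $\Tor^S_j(W,K)_e$ depends only on the part of $W$ in degrees $\geq e-j-1$. So Theorem \ref{products} gives
$$\Tor^S_j(I^k,K)_e=\Tor^S_j(I^{(k)},K)_e=\Tor^S_{j+1}(S/I^{(k)},K)_e ,$$
and the last group depends only on degrees $\geq2k-1$. In those degrees, by Proposition \ref{presentation}, $S/I^{(k)}$ is filtered by the modules $R(S^l\CF)(-2l)$ with $l<k$. Since $e-2l\geq j+3$, the group vanishes by (\ref{torG}). The last assertion follows from Theorem \ref{known}(c).
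\end{proof}

\end{document}
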